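\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\B}{{\mathbb B}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\of}{\subseteq}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\image}{\mathbin{\hbox{\tt\char'42}}}
\newcommand{\set}[1]{\{\,{#1}\,\}}
\newcommand{\bv}[1]{[\![\,#1\,]\!]}
\newcommand{\where}[1]{\lVert #1\rVert}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\Los}{\L o\'s}

\begin{document}

\begin{abstract}
Hamkins and Seabold characterized the well-founded Boolean ultrapowers in two ways, by countable completeness and by the existence of an elementary embedding that carries the ultrafilter into a generic filter. We prove both characterizations, including the case of ultrafilters outside the ground model, by pointwise arguments with functions on conditions. Neither the forcing theorem nor the validity of \ZFC\ in the Boolean-valued universe is needed.
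\end{abstract}

\title{Well-founded Boolean ultrapowers without Boolean-valued models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
 \tiny\tableofcontents
\end{quote}

An ultrafilter $U$ on a complete Boolean algebra $\B$ determines an elementary extension of the set-theoretic universe, the Boolean ultrapower, which originates with Vop\v{e}nka \cite{Vop65} and whose model theory was developed by Mansfield \cite{Man71}. Hamkins and Seabold \cite[theorems 23 and 25]{HS12} determined when this ultrapower is well-founded, and their answer has two parts. For $U\in V$, it is well-founded just in case $U$ is countably complete. For arbitrary $U$, in $V$ or not, it is well-founded just in case some elementary embedding $j:V\to M$ into a transitive class carries $U$ into an $M$-generic filter. Their proof runs through the Boolean-valued universe $V^\B$. It draws on the mixing and fullness lemmas, the validity of \ZFC\ in $V^\B$, the behavior there of the predicate $\check V$ and the name $\dot G$, and the forcing theorem. The accounts in \cite{AGH12} and \cite{Ham22} obtain the generic filter in the same way.

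In this article we prove both parts with none of these tools. We represent elements of the ultrapower by partial functions on conditions, whose values persist when a condition is strengthened, and two observations then do the work. First, the functions satisfying $p\leq f(p)$ form a generic filter, because one can meet an antichain by sending each condition to the member of the antichain above it. Second, a descending sequence of conditions turns an $\in$-descending sequence of functions into an $\in$-descending sequence of sets. Countable completeness supplies such conditions, and so does a generic filter, so a single lemma shows that each of them implies well-foundedness.

The ingredients have a history, and our contribution is the short route through them. The use of functions in place of names is Mansfield's, and Bukovsk\'y \cite{Buk77} already worked with a Boolean ultrapower together with its generic extension. Our functions are partial versions of the open dense spanning functions of \cite[\S6]{HS12}, and taking their limit along a maximal filter of open sets is an instance of Ellerman's generalized ultraproduct \cite{Ell74}. The closest arguments we know are those of \cite[theorems 37--39]{HS12}, which evaluate functions along a generic filter that is either given in advance or taken from $V^\B$. Kellner, T\u{a}nasie and Tonti \cite[\S2.1]{KTT17} also prove well-foundedness by means of functions, but they pass to a common refinement of countably many antichains, which exists in their distributive algebras and not in general.

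We construct the ultrapower in \S\ref{Section.Ultrapower} and its generic filter in \S\ref{Section.Generic}, and prove the main theorem in \S\ref{Section.WellFounded}. In \S\ref{Section.Names} we check that our ultrapower is the one defined in \cite{HS12}. In \S\ref{Section.LargeCardinals} we recover their application to strongly compact cardinals.

\section{The Boolean ultrapower}\label{Section.Ultrapower}

Throughout, $V$ is an inner model of \ZFC\ in an ambient universe of \ZFC, which may be $V$ itself. We fix a Boolean algebra $\B\in V$, complete in $V$, and an ultrafilter $U$ on $\B$ in the ambient universe. Assertions of elementarity are schemes. A \emph{condition} is a nonzero element of $\B$, and a set of conditions is \emph{open} if it is closed downwards.

\begin{definition}
A set of conditions $D\in V$ is \emph{large} if it is open and $\bigvee D\in U$.
\end{definition}

The empty set is not large, and the set of conditions below $b$ is large exactly when $b\in U$.

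\begin{lemma}\label{Lemma.Large}
Suppose that $D,E\in V$ are open.
\begin{enumerate}
 \item $D\cap E$ is large if and only if both sets are large.
 \item $D\cup E$ is large if and only if at least one of them is large.
 \item Every condition below $\bigvee D$ can be strengthened to an element of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In any complete Boolean algebra, $\bigvee D\wedge\bigvee E=\bigvee\set{d\wedge e\mid d\in D,\ e\in E}$, and this is $\bigvee(D\cap E)$ by openness. Also $\bigvee D\vee\bigvee E=\bigvee(D\cup E)$. These identities give (1) and (2). For (3), a condition $p\leq\bigvee D$ is compatible with some $d\in D$, and then $p\wedge d\in D$.
\end{proof}

\begin{definition}
A function $f\in V$ is \emph{persistent} if its domain is large and $f(q)=f(p)$ for all conditions $q\leq p\in\dom f$. For persistent $f_1,\ldots,f_n$ and a formula $\varphi$, let $\where{\varphi(\vec f\,)}$ be the open set of conditions $p$, lying in all of their domains, for which $V\models\varphi(f_1(p),\ldots,f_n(p))$.
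\end{definition}

Write $f=_Ug$ when $\where{f=g}$ is large, and $f\in_Ug$ when $\where{f\in g}$ is large. By lemma \ref{Lemma.Large}(1), the first is an equivalence relation that respects the second. The \emph{Boolean ultrapower} $N_U$ consists of the equivalence classes $[f]$, cut down to sets by Scott's trick, with the relation $\in_U$. We define $j_U(x)=[c_x]$, where $c_x$ has value $x$ at every condition.

Restricting a persistent function to a large subset of its domain does not change its class, and we use this freely. For instance, if $g\in_Uf$, then the restriction of $g$ to $\where{g\in f}$ is a subset of $\B\times\bigcup\ran f$, and so $\in_U$ is set-like.

\begin{lemma}[\Los]\label{Lemma.Los}
$N_U\models\varphi([f_1],\ldots,[f_n])$ if and only if\/ $\where{\varphi(\vec f\,)}$ is large. In particular, $j_U:V\to N_U$ is elementary.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. The atomic case is the definition, and conjunction is lemma \ref{Lemma.Large}(1). The open sets $\where{\varphi(\vec f\,)}$ and $\where{\neg\varphi(\vec f\,)}$ are disjoint and have a large union, so exactly one is large, which handles negation. For the quantifier, let $D=\where{\exists x\,\varphi(x,\vec f\,)}$. This contains every $\where{\varphi(g,\vec f\,)}$, which gives the forward implication. Conversely, if $D$ is large, choose in $V$ one witness $w(\vec y)$ for each tuple $\vec y=\vec f(p)$ with $p\in D$. The function $g(p)=w(\vec f(p))$ on $D$ is persistent, and $\where{\varphi(g,\vec f\,)}=D$.
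\end{proof}

\section{A generic filter without names}\label{Section.Generic}

A filter on a Boolean algebra of a model $M\models\ZFC$ is \emph{$M$-generic} if it meets every maximal antichain in $M$, or equivalently, every dense set in $M$. Filters are always proper. The next theorem makes no assumption on $U$.

\begin{theorem}\label{Theorem.Generic}
The set
$$G_U=\set{[f]\mid f\text{ is persistent and $\B$-valued, and }p\leq f(p)\text{ for all }p\in\dom f}$$
is an $N_U$-generic filter on $j_U(\B)$, and $j_U\image U\of G_U$.
\end{theorem}

\begin{proof}
By lemma \ref{Lemma.Los}, the order and operations of $j_U(\B)$ are computed pointwise. The requirement $p\leq f(p)$ makes $f(p)$ nonzero and is preserved by pointwise meets. It also passes to any $g$ with $[f]\leq[g]$, once we restrict $g$ to the large set where $f(p)\leq g(p)$. For $u\in U$, it is satisfied by the restriction of $c_u$ to the conditions below $u$. So $G_U$ is a filter containing $j_U\image U$.

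Now let $[A]$ be a maximal antichain of $j_U(\B)$ in $N_U$. After restricting $A$, every value $A(p)$ is a maximal antichain of $\B$. For $p\in\dom A$, let
$$h(p)=\text{the member of $A(p)$ above $p$, if there is one.}$$
There is at most one such member, so $\dom h$ is open and the value $h(p)$ persists below $p$. Each $p\in\dom A$ is the join of the nonzero $p\wedge a$ for $a\in A(p)$, and these all lie in $\dom h$. Hence $\bigvee\dom h=\bigvee\dom A\in U$, and $h$ is persistent. Since $p\leq h(p)\in A(p)$ throughout $\dom h$, the class $[h]$ lies in both $G_U$ and $[A]$.
\end{proof}

\section{Well-founded Boolean ultrapowers}\label{Section.WellFounded}

For a classical ultrapower, one refutes a descending sequence by evaluating all the functions at a single point. Here countably many large sets need not have a common element, but by persistence we may strengthen the condition as we go.

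\begin{lemma}\label{Lemma.Descent}
Suppose that $f_0,f_1,\ldots$ are persistent, that $D_n=\where{f_{n+1}\in f_n}$, and that $j:V\to M$ is an elementary embedding into a transitive class, possibly the identity. Then there is no sequence $p_0\geq p_1\geq\cdots$ in $j(\B)$ with $p_n\in j(D_n)$ for all $n$.
\end{lemma}

\begin{proof}
Given such a sequence, elementarity yields
$$j(f_{n+1})(p_{n+1})=j(f_{n+1})(p_n)\in j(f_n)(p_n)$$
for every $n$, contrary to the axiom of foundation.
\end{proof}

We can now prove the main theorem, which combines \cite[theorems 23 and 25]{HS12}.

\begin{theorem}[Hamkins and Seabold]\label{Theorem.Main}
For an ultrafilter $U$ on $\B$, not necessarily in $V$, consider these statements.
\begin{enumerate}
 \item $N_U$ is well-founded.
 \item $N_U$ is an $\omega$-model, meaning that each $\in_U$-member of $j_U(\omega)$ is $j_U(n)$ for some $n<\omega$.
 \item $U$ meets every maximal antichain of\/ $\B$ that lies in $V$ and is countable there.
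 \item $\bigwedge_na_n\in U$ for every sequence $\langle a_n\mid n<\omega\rangle\in V$ of elements of $U$.
 \item $\bigwedge_na_n\neq0$ for every such sequence.
 \item Some elementary embedding $j:V\to M$ into a transitive class admits an $M$-generic filter $G\of j(\B)$ with $j\image U\of G$.
\end{enumerate}
Statements $1$ and $6$ are equivalent, and they imply statements $2$ through $5$, which are equivalent to one another. If $U\in V$, then all six are equivalent, and when they hold one can take $j$ and $M$ definable in $V$ and $G\in V$.
\end{theorem}

\begin{proof}
($1\to6$) The relation $\in_U$ is set-like, and it is extensional by lemma \ref{Lemma.Los}. Collapse $N_U$ to a transitive class $M$, and let $j$ and $G$ be the images of $j_U$ and of the filter $G_U$ of theorem \ref{Theorem.Generic}. When $U\in V$, all of this takes place in $V$.

($6\to1$) Suppose that $f_{n+1}\in_Uf_n$ for all $n$, so that each $D_n=\where{f_{n+1}\in f_n}$ is large. By lemma \ref{Lemma.Large}(3), the open set $j(D_n)$ is dense below $j(\bigvee D_n)\in G$, and so there is $q_n\in G\cap j(D_n)$. The conditions $p_n=q_0\wedge\cdots\wedge q_n$ contradict lemma \ref{Lemma.Descent}.

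For the rest, we introduce the statement
\begin{enumerate}
 \item[$(*)$] No sequence $\langle f_n\mid n<\omega\rangle\in V$ of persistent functions has $f_{n+1}\in_Uf_n$ for all $n$.
\end{enumerate}
This follows from (1), and is equivalent to it when $U\in V$. So it suffices to prove $2\to3\to4\to5\to{*}\to2$. The first two steps are those of \cite{HS12}, with a function in place of a mixed name.

($2\to3$) Given the antichain, list its members $a_n$ in $V$ without repetition, and let $f(p)=n$ for the conditions $p\leq a_n$. This function is persistent and $f\in_Uc_\omega$. Hence $\where{f=c_n}$ is large for some $n$, which says that $a_n\in U$.

($3\to4$) The elements $\neg a_n\wedge\bigwedge_{i<n}a_i$ are pairwise disjoint, lie outside $U$, and have join $\neg\bigwedge_na_n$. Together with $\bigwedge_na_n$, and with zeros omitted, they form a countable maximal antichain in $V$. So $\bigwedge_na_n\in U$.

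($4\to5$) This holds because $0\notin U$.

($5\to{*}$) If $\langle f_n\mid n<\omega\rangle\in V$ violates $(*)$, then the large sets $D_n=\where{f_{n+1}\in f_n}$ form a sequence in $V$, and so $c=\bigwedge_n\bigvee D_n$ is nonzero. Lemma \ref{Lemma.Large}(3) lets us choose successively $c\geq p_0\geq p_1\geq\cdots$ with $p_n\in D_n$. This contradicts lemma \ref{Lemma.Descent} for the identity embedding.

(${*}\to2$) If (2) fails, there is a persistent $\omega$-valued $f$ for which no $\where{f=c_i}$ is large. By lemma \ref{Lemma.Large}(2), the set where $f(p)>n$ is large for every $n$. The functions $f_n(p)=\max(f(p)-n,0)$ therefore violate $(*)$.
\end{proof}

\section{Agreement with the definition by names}\label{Section.Names}

Hamkins and Seabold define the Boolean ultrapower $\check V_U$ using the $\B$-names $\tau\in V$ for which $\bv{\tau\in\check V}=\bigvee_{x\in V}\bv{\tau=\check x}$ is in $U$. Equality and membership hold in $\check V_U$ when their Boolean values are in $U$, and $x$ is sent to the class of $\check x$. To see that theorem \ref{Theorem.Main} is their theorem, we give a direct version of the comparison in \cite[theorem 30]{HS12}. Only atomic formulas are involved. We use the recursive definition of their values and two of its first consequences \cite[chapter 1]{Bel85}: the equality axioms for $=$ and $\in$ have value one, and $\bv{\check x\mathrel R\check y}$ is $1$ or $0$ according to whether $x\mathrel Ry$, for $R$ either of these relations.

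\begin{lemma}\label{Lemma.Names}
$\check V_U$ is isomorphic to $N_U$, by a map sending the class of $\check x$ to $j_U(x)$.
\end{lemma}

\begin{proof}
For a name $\tau$, put $f_\tau(p)=x$ for the conditions $p\leq\bv{\tau=\check x}$. These Boolean values are disjoint for distinct $x$ and have join $\bv{\tau\in\check V}$, so $f_\tau$ is persistent exactly when $\tau$ represents an element of $\check V_U$. Also $f_{\check x}=c_x$. If $\sigma$ and $\tau$ are two such names and $p$ is in both domains, then the equality axioms show that $p\leq\bv{\sigma\mathrel R\tau}$ if and only if $f_\sigma(p)\mathrel Rf_\tau(p)$. By lemma \ref{Lemma.Large}(1), therefore, $\where{f_\sigma\mathrel Rf_\tau}$ is large if and only if $\bv{\sigma\mathrel R\tau}\in U$. So $\tau\mapsto[f_\tau]$ induces an embedding of $\check V_U$ into $N_U$.

To see that it is onto, let $f$ be persistent and let $\tau=\set{\langle\check y,q\rangle\mid q\in\dom f,\ y\in f(q)}$. Suppose that $f(p)=x$. Any $q\in\dom f$ compatible with $p$ has $f(q)=x$, and so $p\wedge\bv{\check y\in\tau}=p\wedge\bv{\check y\in\check x}$ for every $y$. Since the domains of $\tau$ and $\check x$ consist of check names, the recursive clause for equality gives $p\leq\bv{\tau=\check x}$. Thus $f_\tau$ extends $f$, and $[f_\tau]=[f]$.
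\end{proof}

\section{Large cardinals and inner models}\label{Section.LargeCardinals}

Suppose that $U\in V$ is countably complete and misses a maximal antichain $A$. The filter $G$ of theorem \ref{Theorem.Main} meets $j(A)$, but it avoids $j\image A$, since it contains $j(\neg a)$ for each $a\in A$. So $j$ is not the identity, and its critical point is a measurable cardinal.

In the other direction, large cardinals provide countably complete ultrafilters, and we close with the resulting theorem of \cite[\S13]{HS12}, which is applied in \cite{AGH12}. The construction of $U$ below is their seed argument, phrased with a measure. A forcing notion is \emph{${<}\kappa$-friendly} if for each $\gamma<\kappa$ some condition forces that no subset of $\gamma$ is added.

\begin{corollary}[Hamkins and Seabold]
Let $\kappa$ be strongly compact and let $\P$ be ${<}\kappa$-friendly, with Boolean completion $\B$. Then some ultrafilter $U\in V$ on $\B$ has a well-founded Boolean ultrapower $j:V\to M$. There is in $V$ an $M$-generic filter $G\of j(\P)$, and the inner model $M[G]$ satisfies each sentence forced by $\P$ over $V$.
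\end{corollary}

\begin{proof}
For each $s\of\B$ of size less than $\kappa$, friendliness provides a condition $q_s$ deciding which members of $s$ are in the generic filter. That is, $q_s\leq b$ or $q_s\leq\neg b$ for each $b\in s$. By strong compactness there is a fine $\kappa$-complete ultrafilter $\mu$ on $P_\kappa(\B)$. Let
$$U=\set{b\in\B\mid q_s\leq b\text{ for $\mu$-almost all }s}.$$
This is a $\kappa$-complete filter because $\mu$ is, and an ultrafilter because each $b$ belongs to almost every $s$. Theorem \ref{Theorem.Main} and its proof show that the ultrapower $j:V\to M$ is well-founded and provide in $V$ an $M$-generic filter on $j(\B)$, which induces one on $j(\P)$. A sentence forced by $\P$ over $V$ is forced by $j(\P)$ over $M$, and so holds in $M[G]$ by the usual forcing theorem.
\end{proof}

\end{document}
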